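\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Id}{\mathbf I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\Om}{\mathbf\Omega}
\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\Del}{\mathbf\Delta}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

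\title{Convex programming and the computational price of outliers\\
in sparse Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse precision matrices are a standard way of describing the dependence between many
Gaussian variables. We study their estimation from $n$ observations in dimension $p$, when
a proportion $\epsilon$ of the observations are arbitrary outliers, independent of the
remaining ones. For a well conditioned precision matrix with $s$ nonzero entries, we build
by convex programming an estimator whose squared Frobenius error is, up to logarithmic factors,
\[
\frac sn+\frac{\epsilon p}{\sqrt n}+\epsilon^2 .
\]
The dimension may be much larger than $n$, and $\epsilon$ may be a small constant. The
maximal degree $d$ of the graph must satisfy $\epsilon d^2\lesssim\sqrt n$, again up to
logarithms. Earlier polynomial-time guarantees contain either $\epsilon^2s$ or $p^2/n$. In
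contrast, the term $\epsilon p/\sqrt n$ does not grow with the number of edges, and it is
$o(p)$ however large $p$ is. This term is absent from the minimax rate, but we prove that
tests based on low-degree polynomials cannot get below it, even when the graph is a matching.
The main tool is a convex loss, computed from contaminated data, that can be combined with any
convex penalty and reproduces the basic inequality of the outlier-free estimator up to an
additive constant.
\end{abstract}

\section{Introduction}

The zeros of the inverse covariance matrix of a Gaussian vector encode the conditional
independence relations between its coordinates. When this matrix, called the precision matrix,
is sparse and well conditioned, it can be estimated from far fewer observations than there are
variables. Likelihood penalized by the $\ell_1$-norm is a convex program, and its squared
Frobenius error is of order $s\log p/n$, where $s$ is the number of nonzero entries
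\citep{Rothman}. A single aberrant observation is enough to destroy this guarantee.

\citet{BD} asked how much of it can be saved, still by convex programming, when a proportion
$\epsilon$ of the rows of the data matrix are outliers. They treated the case where $\epsilon p$
and $p/n$ are small. For sparse matrices in high dimension, they obtained a bound that holds on
an event whose probability was left open. Since then, the problem without sparsity has been
essentially settled: the squared error $p^2/n+\epsilon^2$ is attainable in polynomial time, up to
logarithms \citep{DKKLMS}. For sparse matrices, the usual remedy is to estimate each covariance
robustly and to plug the result into a sparse estimator \citep{LohTan}. Every entry then
carries a bias of order $\epsilon$, and the squared error is of order $s(\log p/n+\epsilon^2)$.
If $\epsilon$ is a small constant and $p\ge n$, both bounds are at least of order $p$, which is also
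the error of an estimator that ignores the data. Exhaustive search, on the other hand, achieves
$s/n+\epsilon^2$ up to logarithms. What a tractable method can achieve between these extremes
has remained unknown.

We show that a short sequence of convex programs attains the rate
\begin{equation}\label{rate}
\frac sn+\frac{\epsilon p}{\sqrt n}+\epsilon^2,
\end{equation}
up to logarithmic factors. Hence, even with a constant proportion of outliers, the error per variable
tends to zero for graphs of bounded degree as soon as $n$ exceeds a power of $\log p$. Moreover, the
price paid for the outliers is the same for a matching as for a graph of polynomially large degree.
We also prove that the middle term of \eqref{rate} is, up to logarithms, a barrier for low-degree
polynomial tests. Such lower bounds are the usual form of evidence for computational hardness in
statistics, and \eqref{rate} is optimal in this sense.

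These results have limits. The outliers may depend on the unknown parameters and on one another,
but not on the realization of the inliers. The spectrum of the precision matrix is assumed
bounded, and the degree of the graph is at most of order $n^{1/4}/\sqrt\epsilon$, up to logarithms.
The lower bound concerns a class of tests, and not all polynomial-time algorithms.

\subsection{Mathematical framework}

We observe a matrix $\bX\in\R^{n\times p}$ with rows $X_1,\dots,X_n$. The outliers are indexed by
an unknown deterministic set $O\subset\{1,\dots,n\}$. We work under the following conditions, in which
$\epsilon$, $\kappa\ge1$ and $d\ge 1$ are known upper bounds.
\begin{description}
\item[(C1)] The rows $X_i$, $i\notin O$, are independent with distribution $\mathcal N_p(\mu^*,\Sig^*)$.
\item[(C2)] We have $|O|\le\epsilon n$, and the family $(X_i)_{i\in O}$ is independent of the family
$(X_i)_{i\notin O}$. Its distribution is arbitrary.
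\item[(C3)] The eigenvalues of $\Om^*=(\Sig^*)^{-1}$ lie in $[1/\kappa,\kappa]$. This matrix has at most
$d$ nonzero entries in each row and at most $s$ nonzero entries in total, the diagonal included.
In particular, $s\ge p$.
\end{description}
Conditions (C1) and (C2) contain the model of \citet{BD}, in which a deterministic row-sparse matrix is
added to a Gaussian sample, and they put no bound on the size of the perturbation. They also
cover Huber's model, in which the rows are drawn independently from
$(1-\epsilon)\mathcal N_p(\mu^*,\Sig^*)+\epsilon Q$. It suffices to condition on the set of rows
drawn from $Q$, which has at most $2\epsilon n$ elements with probability at least $1-e^{-\epsilon n/3}$.
The mean $\mu^*$ is treated as a nuisance parameter.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$. The inner product and the norm of a Euclidean space are denoted by
$\ip\cdot\cdot$ and $\|\cdot\|_2$. Symmetric matrices form a Euclidean space for the Frobenius norm
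$\|\cdot\|_F$. The symbols $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to entry-wise norms of vectors,
matrices and tensors, and $\|\cdot\|_{\rm op}$ is the operator norm. For a symmetric operator $\Gamma$,
$\osc(\Gamma)$ is the difference between its largest and smallest eigenvalues. The $i$-th row of a
$p\times p$ matrix $\bM$ is $\bM_{i,\bullet}$, and we use the norm
\[
\|\bM\|_{(d)}=\Big\{\sum_{i=1}^p\big(\|\bM_{i,\bullet}\|_2^2+d^{-1}\|\bM_{i,\bullet}\|_1^2\big)\Big\}^{1/2}
\ \ge\ \|\bM\|_F .
\]
The set of symmetric $p\times p$ matrices with eigenvalues in $[1/\kappa,\kappa]$ is denoted by $\cS$.
A $p^2\times p^2$ matrix $\bT$ can be viewed as a tensor with four indices, and $\Sym(\bT)$ is its
average over the $24$ permutations of these indices.

Data are processed in batches of $m$ points, at least $k$ of which are inliers. We always assume
$0<\eta\le1/9$, where $\eta=(m-k)/k$, and we set
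\[
\cW_0=\Big\{w\in\R^m:\ 0\le w_j\le 1/k,\ \textstyle\sum_jw_j=1\Big\}.
\]
For points $z_1,\dots,z_m$, we write $\bar z_w=\sum_jw_jz_j$, and $\bar z_I$ is the average of the
points indexed by $I\subset[m]$. If $|I|=k$ and $u\in\cW_0$ is the vector of uniform weights on $I$, then every $w\in\cW_0$ satisfies
\begin{equation}\label{weights}
w_j\le u_j\quad(j\in I),\qquad \sum_{j\in I}(u_j-w_j)=\sum_{j\notin I}w_j\le\eta .
\end{equation}

\subsection{Robust estimator by convex programming}\label{sec:est}

The estimator is built in three layers. The first is a known procedure for estimating an
unstructured mean \citep{CDG,DM}. Given points $z_1,\dots,z_m$, let $c$ be the data point that is the
center of the smallest ball containing $k$ data points. Repeat $\lceil\log_2(3m)\rceil$ times the update
\begin{equation}\label{RM}
w\in\argmin_{w\in\cW_0}\Big\|\sum_{j=1}^m w_j(z_j-c)\otimes(z_j-c)\Big\|_{\rm op},\qquad c\leftarrow\bar z_w .
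\end{equation}
The final value of $c$ is the reweighted mean $\RM(z_1,\dots,z_m)$.

The second layer is a loss function. It uses a \emph{working batch} $z_1,\dots,z_m$ and a
\emph{reference batch} $z'_1,\dots,z'_m$ in a Euclidean space $H$ of dimension $N$, a radius $R$,
and a closed convex set $\cC\subset\R^m$ of additional constraints, which may depend on the data. Let $\Pi$
be the orthogonal projector onto the linear span of the reference batch, and put
\[
a=\RM(z'_1,\dots,z'_m),\qquad b=\RM(\Pi z_1,\dots,\Pi z_m),\qquad \nu=\max\big(1,\sqrt{N/m}\big).
\]
Call $j\in[m]$ \emph{isolated} if fewer than $k$ of the points $z_1,\dots,z_m$ lie within distance $2R$
of $z_j$. Let $\cW$ be the set of all $w\in\cW_0\cap\cC$ that vanish at the isolated indices. The
\emph{anchored loss} is
\begin{equation}\label{loss}
\Lambda(\theta)=\max_{w\in\cW}\Big\{\ip{\bar z_w}{a-\theta}-\nu\|\Pi\bar z_w-b\|_2^2\Big\},\qquad\theta\in H .
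\end{equation}
It is a convex function, and evaluating it amounts to maximizing a concave quadratic function
over $\cW$. It will replace the term $-\ip{\bar z}{\theta}$ through which the sample mean enters a
least squares criterion or a log-likelihood.

The third layer improves a given matrix $\bA\in\cS$, using $4m$ fresh rows of $\bX$. Group these rows in pairs and
divide the difference of each pair by $\sqrt2$. This removes $\mu^*$ and yields vectors
$x_1,\dots,x_m,x'_1,\dots,x'_m$. Let $H$ be the space of symmetric $p\times p$ matrices, and set
\[
z_j=\bA^{1/2}x_jx_j^\top\bA^{1/2},\qquad z'_j=\bA^{1/2}x'_jx_j'^\top\bA^{1/2}.
\]
For a constant $C_1$ depending only on $\kappa$, the tuning parameters are
\begin{equation}\label{tuning}
k=m-\lfloor4\epsilon m\rfloor,\qquad R=C_1p\log m,\qquad
\lambda=C_1\sqrt{\frac{\log(np)}m},\qquad \tau=C_1\frac{\log^2(np)}{\sqrt m},
\end{equation}
and the additional constraint is
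\begin{equation}\label{C}
\cC=\Big\{w:\ \Big\|\sum_{j=1}^m w_jx_j^{\otimes4}-\Sym(\bT)\Big\|_\infty\le\tau
\ \text{ for some }\ 0\preceq\bT\preceq3\kappa^2\Id_{p^2}\Big\}.
\end{equation}
With the corresponding loss $\Lambda$, solve the convex program
\begin{equation}\label{program}
\bB=\argmin_{\Om\in\cS}\Big\{\Lambda\big(2\Id_p-\bA^{-1/2}\Om\bA^{-1/2}\big)-\log\det\Om+\lambda\|\Om\|_1\Big\}.
\end{equation}
Let $\bB^\circ$ be obtained by keeping the $d$ entries of largest absolute value in each row of $\bB$
and zeroing the others. The output of the round is
\begin{equation}\label{round}
\bA_+\in\argmin_{\Om\in\cS}\|\Om-\bB^\circ\|_{(d)} .
\end{equation}
If $\cW$ is empty, we set $\bA_+=\bA$.

To obtain the estimator $\widehat\Om$, permute the rows of $\bX$ uniformly at random, start from
$\bA=\Id_p$, and perform one round for each $r=r_0,r_0-1,\dots,1$, where $r_0=\lceil\log_2n\rceil$. Round $r$
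uses the batch size $m_r=\lfloor n/(8r^2)\rfloor$. Since $4\sum_rm_r\le n$, no row is used twice. The output of
the last round is $\widehat\Om$. The procedure consists of $O(\log^2n)$ convex programs of size polynomial
in $n$ and $p$. As is customary, we analyze their exact solutions; the proofs use optimality only through
comparisons of objective values, so that an inverse polynomial accuracy is sufficient.

Let us explain where \eqref{loss} comes from. If the mean $g$ of the inliers were known, the function
$\theta\mapsto\max_w\ip{\bar z_w}{g-\theta}$ would be an ideal loss. It vanishes at $\theta=g$ whatever the
outliers are, and it dominates its outlier-free counterpart everywhere. The min-max estimators of
\citet{AC} and \citet{LL} deal with the unknown $g$ by a second maximization, which is not a
concave problem. We simply replace $g$ by $a$. When $N\gg m$, this is a very poor estimator of $g$, but its error
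has a special form. If $\bar z'_{I'}$ is the average of the inliers of the reference batch, then
\begin{equation}\label{split}
a-g=(\bar z'_{I'}-g)+(a-\bar z'_{I'}).
\end{equation}
The first term is a noise independent of the working batch. It is thus nearly orthogonal to every
point of that batch, outliers included. The second term is created by the outliers, but it
lies in a \emph{known} subspace of dimension at most $m$. In such a subspace, $m$ observations are enough to
control the bias of $\bar z_w$, and this is the role of the quadratic term in \eqref{loss}.

Section~\ref{sec:res} states the main results. Section~\ref{sec:disc} discusses their consequences and
their relation to earlier work. All proofs are gathered in Section~\ref{sec:proofs}.

\section{High dimensional case: theoretical results}\label{sec:res}

We begin with the risk bound for the estimator just defined.

\begin{theorem}\label{thm:1}
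For every $\kappa\ge1$, there are positive constants $c_0,C_1,C,n_0$, depending only on $\kappa$, for which
the following holds. Let {\rm(C1)--(C3)} be satisfied with $n\ge n_0$, $n^{-3/4}\le\epsilon\le c_0$ and
\begin{equation}\label{side}
\epsilon\,d^2\log^3(np)\le c_0\sqrt n .
\end{equation}
Then, with probability at least $1-1/n$,
\begin{equation}\label{main}
\|\widehat\Om-\Om^*\|_F^2\le C\Big\{\frac{s\log(np)}n+\frac{\epsilon p\log^3n}{\sqrt n}+\epsilon^2\log^2(1/\epsilon)\Big\}.
\end{equation}
\end{theorem}

The theorem requires no restricted eigenvalue or irrepresentability condition, and no bound on the outliers. Since $\epsilon$ is
only an upper bound on the proportion of outliers, one may always raise it to $n^{-3/4}$; at that value, the last two
terms of \eqref{main} are dominated by the first. The first term is the usual outlier-free rate \citep{Rothman,CLZ}.
The last one cannot be improved by any estimator, apart from its logarithm \citep{CGR}. The next result deals with the middle term.

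\begin{theorem}\label{thm:2}
Let $p\ge2$, $n^{-1/2}\le\epsilon\le1/2$ and $0<\zeta\le1/8$, and let $D\ge\log p$ be an integer. There is a finite family of
distributions $P_\pi=(1-\epsilon)\mathcal N_p(0,\Om_\pi^{-1})+\epsilon Q_\pi$ with the following properties.
\begin{enumerate}
\item[i)] Each $\Om_\pi$ satisfies {\rm(C3)} with $\kappa=2$, $d=2$, $s=2p$, and
$\displaystyle\|\Om_\pi-\Id_p\|_F^2\ge\frac{\zeta}{2D}\,\frac{\epsilon p}{\sqrt n}$.
\item[ii)] Under $\Prob_0$, let the rows of $\bX$ be independent $\mathcal N_p(0,\Id_p)$ vectors. Under $\Prob_1$, let
$\pi$ be uniform and, given $\pi$, let the rows be independent with distribution $P_\pi$. Then every polynomial
$f$ of degree at most $D$ in the entries of $\bX$ satisfies
\[
|\E_1f-\E_0f|\le8\zeta\,(\mathrm{Var}_0f)^{1/2}.
\]
\end{enumerate}
\end{theorem}

Consider an estimator whose squared error in Huber's model is below $\zeta\epsilon p/(8D\sqrt n)$ with high probability.
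By i), its distance to $\Id_p$ distinguishes $\Prob_0$ from $\Prob_1$. By ii), when $\zeta$ is small, no polynomial of degree
$D$ moves by more than a small fraction of its standard deviation between these two hypotheses. The failure of polynomials of degree
$D=\lceil\log^2(np)\rceil$ is commonly taken as evidence that polynomial-time tests fail too \citep{Hopkins,KWB}. This implication is a heuristic,
and it is false for certain specially designed distributions \citep{Mao}. If it is valid for the present problem,
then none of the three terms of \eqref{rate} can be improved in polynomial time by more than logarithmic factors, for any
$\kappa\ge2$, $d\ge2$ and $s=pd$ covered by Theorem~\ref{thm:1}. The condition $\epsilon\ge n^{-1/2}$ costs nothing here, since
below this level the middle term is smaller than $p/n$.

Theorem~\ref{thm:1} rests on a property of the anchored loss that involves neither Gaussianity nor sparsity. Consider the following condition.
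\begin{description}
\item[(A)] The $2m$ vectors $z_j,z'_j\in H$ are independent. There are deterministic sets $I,I'\subset[m]$ of
cardinality $k$ such that the vectors $z_j$, $j\in I$, and $z'_j$, $j\in I'$, are distributed as a vector $z$ with mean $g$ and covariance
operator $\Gamma$, which satisfies $\E\exp(|\ip{z-g}v|/\sigma)\le2$ for all unit vectors $v$.
\end{description}

\begin{theorem}\label{thm:3}
There are universal constants $C_0$ and $C$ for which the following holds. Assume {\rm(A)}, take
$R=C_0\sigma\sqrt N\log m$, and set
\begin{equation}\label{psi}
\psi=C\eta\Big\{\osc(\Gamma)+\sigma^2\eta\log^2(1/\eta)+\sigma^2\sqrt{N/m}\,\log^3m\Big\}.
\end{equation}
Let $u$ be the vector of uniform weights on $I$. On an event of probability at least $1-m^{-3}$, the relation $u\in\cC$ implies that
$u\in\cW$ and that, for all $\theta,\theta^*\in H$,
\begin{equation}\label{basic}
\Lambda(\theta)-\Lambda(\theta^*)\ \ge\ \ip{\bar z_I}{\theta^*-\theta}-\psi-\max_{w\in\cW}\ip{\bar z_w-\bar z_I}{g-\theta^*}.
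\end{equation}
\end{theorem}

To read this result, take $\cC=\R^m$ and $\theta^*=g$, so that the last term vanishes. For any convex penalty
${\rm pen}$, the minimizer $\widehat\theta$ of the convex function $\frac12\|\theta\|_2^2+\Lambda(\theta)+{\rm pen}(\theta)$ then satisfies
\[
\tfrac12\|\widehat\theta-\bar z_I\|_2^2+{\rm pen}(\widehat\theta)\le\tfrac12\|g-\bar z_I\|_2^2+{\rm pen}(g)+\psi .
\]
Apart from $\psi$, this is the inequality from which one derives the risk bounds of penalized least squares
computed on the inliers alone. The dimension enters $\psi$ through $\eta\sqrt{N/m}$, even when $m\ll N$.
Plugging the reweighted mean into the criterion would give $\eta N/m$ instead. For $N\asymp p^2$, this is the
difference between $\epsilon p/\sqrt n$ and $\epsilon p^2/n$.

\section{Discussion}\label{sec:disc}

\paragraph{Our bound versus that of exhaustive search}
The middle term of \eqref{rate} has no statistical origin. The next proposition, which is a routine application of the
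resilience argument of \citet{SCV}, makes this precise. Related bounds for constrained covariance matrices are given by
\citet{OJN}.

\begin{prop}\label{prop:1}
Let {\rm(C1)--(C3)} be satisfied with $n\ge10$ and $0<\epsilon\le1/10$. There is an estimator $\bar\Om$, defined by
exhaustive search, such that
\[
\E\|\bar\Om-\Om^*\|_F\le C\big\{(s\log(2p)/n)^{1/2}+\epsilon\log(1/\epsilon)\big\},
\]
where $C$ depends only on $\kappa$.
\end{prop}

On $\cS$, the squared Frobenius distance is equivalent to the Kullback--Leibler divergence between centered Gaussian
distributions. Suppose that $d\le\sqrt p$, and that we want this divergence to be at most $\delta^2$, where $\delta\le 1$ exceeds
a large multiple of $\epsilon\log(1/\epsilon)$. Up to logarithms, exhaustive search succeeds with $s/\delta^2$ observations, and our
estimator with $s/\delta^2+\epsilon^2p^2/\delta^4$; condition \eqref{side} is then automatic. Theorem~\ref{thm:2} indicates that the
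quadratic dependence on $p$ is needed in polynomial time, even when each variable interacts with only one other.

\paragraph{How many outliers come for free?}
The bound obtained by entry-wise robustification \citep{LohTan} is of the outlier-free order as long as the number of outliers is at most about $\sqrt n$.
The same threshold appears for the trimmed graphical lasso of \citet{YL}, under conditions on the outliers.
In the range \eqref{side} and up to logarithms, Theorem~\ref{thm:1} multiplies this number by the average degree $s/p$.

\paragraph{Recovering the graph}
Suppose that the nonzero entries of $\Om^*$ are at least $\omega$ in absolute value. When $\omega$ is much smaller than $\epsilon$,
the outliers can conceal any given edge, and exact recovery is impossible. They cannot conceal many edges at once.
Thresholding $\widehat\Om$ at $\omega/2$ misclassifies at most $4\omega^{-2}\|\widehat\Om-\Om^*\|_F^2$ entries. For
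$p\ge n$, this number is $o(p)$ whenever
\[
\omega^2\gg\frac{d\log p}n+\frac{\epsilon\log^3n}{\sqrt n}.
\]
Thus, almost all of a regular graph of bounded degree can be found in polynomial time when $\epsilon$ is a small constant and the edge strengths
exceed $n^{-1/4}$ by logarithmic factors only.

\paragraph{What remains open}
The precision matrix is a nonlinear function of the mean of $xx^\top$, and this is why the last term of \eqref{basic} is
present. Condition \eqref{side} serves to control this term. We do not know whether \eqref{rate} is attainable for larger degrees.
Nor do we know whether it is attainable when the outliers are chosen after seeing the inliers, because our treatment of
the first term in \eqref{split} uses independence. Finally, unlike the tuning parameter of \citet{BD}, ours depend on
bounds for the spectrum, the degree and the proportion of outliers.

\paragraph{Other related work}
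Polynomial-time robust estimation of unstructured Gaussian models goes back to \citet{DKKLMS} and \citet{LRV}.
\citet{BDLS} obtained a dimension-free contamination error for several sparse parameters, including sparse covariance
matrices, with a sample size quadratic in the total sparsity. In our setting this would exceed $p^2$.
\citet{LLC} proposed a robust version of neighborhood selection, which treats the variables one at a time.
Evidence for computational gaps in robust sparse mean estimation and in robust covariance estimation in operator norm was given by
\citet{DKS} and developed by \citet{BB} and \citet{DHPT}. The proof of Theorem~\ref{thm:2} uses the moment matching
idea of \citet{DKS}, with a hidden matching in place of a hidden direction.

The closest precursor of Theorem~\ref{thm:3} is the work of \citet{CHLLN} on robust \emph{testing} of a Gaussian mean in dimension $N$.
They showed that polynomial-time tests detect a squared distance of order $\epsilon\sqrt{N/n}$, together with a matching low-degree
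lower bound. The observation that independent outliers are nearly orthogonal to the noise of the inliers comes from
that paper. Theorem~\ref{thm:3} shows that the same quantity bounds the cost of outliers in \emph{estimation} with an arbitrary
convex penalty. Certifying moments in sparse directions by entry-wise bounds, as in \eqref{C}, is an idea used by
\citet{BDLS} and \citet{DKKPP}. To our knowledge, the anchored loss and the use of the span of a reference batch are new.

\section{Technical results and proofs}\label{sec:proofs}

We prove Theorem~\ref{thm:3} first, and then deduce Theorem~\ref{thm:1} from it. Theorem~\ref{thm:2} and
Proposition~\ref{prop:1} come next. The concentration inequalities used along the way are collected in
Subsection~\ref{sec:prob}. The value of the constant $C$ may change from line to line. It is universal in
Subsection~\ref{sec:loss} and in Lemma~\ref{lem:conc}, and it may depend on $\kappa$ elsewhere.

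\subsection{Basic inequality for the anchored loss}\label{sec:loss}

The proof of Theorem~\ref{thm:3} has three steps.
\begin{description}
\item[Step 1:] We bound the distance between the reweighted mean and the \emph{empirical} mean of the inliers.
\item[Step 2:] Using \eqref{split}, we prove a deterministic version of \eqref{basic}.
\item[Step 3:] We evaluate the resulting error terms, in dimension $N$ for the reference batch and in dimension
$\min(m,N)$ for the working batch.
\end{description}

Let $z_1,\dots,z_m$ be points of a Euclidean space $F$, and let $I\subset[m]$ have cardinality $k$. Denote by
$\widehat\Gamma=k^{-1}\sum_{j\in I}(z_j-\bar z_I)\otimes(z_j-\bar z_I)$ the empirical covariance, viewed as an operator on $F$, and define
\begin{equation}\label{gamma}
t=\max_{\|v\|_2=1}\ \max_{J\subset I,\,|J|\le m-k}\ \frac1k\sum_{j\in J}\ip{z_j-\bar z_I}v^2,\qquad
\gamma=\osc(\widehat\Gamma)+t .
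\end{equation}
Step 1 is the stability argument of \citet{DKKLMS}. We give the proof in the form that we need.

\begin{lemma}\label{lem:RM}
It holds that $\|\RM(z_1,\dots,z_m)-\bar z_I\|_2\le7\sqrt{\eta\gamma}$.
\end{lemma}

\begin{proof}
Consider one update \eqref{RM}, and put $\rho=\|c-\bar z_I\|_2$ and $\rho_+=\|\bar z_w-\bar z_I\|_2$. Let $v$ be a unit vector
such that $\ip{\bar z_w-\bar z_I}v=\rho_+$, and let $y_j=\ip{z_j-\bar z_I}v$. The uniform weights $u$ on $I$ are feasible in \eqref{RM},
so the minimum is at most $\lambda_{\max}(\widehat\Gamma)+\rho^2$. This also bounds the variance of $y$ under the weights $w$. Hence
\[
\sum_jw_jy_j^2\le\lambda_{\max}(\widehat\Gamma)+\rho^2+\rho_+^2,\qquad \sum_ju_jy_j^2\ge\lambda_{\min}(\widehat\Gamma).
\]
By \eqref{weights}, the numbers $u_j-w_j$, $j\in I$, lie in $[0,1/k]$ and sum to at most $(m-k)/k$. Therefore
$\sum_{j\in I}(u_j-w_j)y_j^2\le t$, and
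\[
\sum_{j\notin I}w_jy_j^2=\sum_jw_jy_j^2-\sum_ju_jy_j^2+\sum_{j\in I}(u_j-w_j)y_j^2\le\gamma+\rho^2+\rho_+^2 .
\]
Since $\sum_ju_jy_j=0$, the Cauchy--Schwarz inequality gives
\[
\rho_+=\sum_{j\notin I}w_jy_j-\sum_{j\in I}(u_j-w_j)y_j\le\sqrt\eta\,(\sqrt\gamma+\rho+\rho_+)+\sqrt{\eta\gamma}.
\]
As $\sqrt\eta\le1/3$, it follows that $\rho_+\le\rho/2+3\sqrt{\eta\gamma}$.

It remains to look at the starting point. Let $\rho_I=\max_{j\in I}\|z_j-\bar z_I\|_2$. Taking singletons in \eqref{gamma} shows that $\rho_I^2\le k\gamma$.
A ball of radius $2\rho_I$ centered at any $z_j$, $j\in I$, contains $k$ data points. The smallest ball thus has radius at most
$2\rho_I$, and it contains a point indexed by $I$ because $2k>m$. So the initial value of $\rho$ is at most $3\sqrt{k\gamma}$. After
$\lceil\log_2(3m)\rceil$ updates, $\rho\le\sqrt{k\gamma}/m+6\sqrt{\eta\gamma}\le7\sqrt{\eta\gamma}$, where we used $\eta\ge1/k$.
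\end{proof}

We turn to Step 2. With the notation of \eqref{loss} and (A), set
\[
\beta=\|b-\Pi\bar z_I\|_2,\qquad\beta'=\|a-\bar z'_{I'}\|_2,\qquad
\chi=\max_{j\text{ not isolated}}|\ip{z_j-g}{\bar z'_{I'}-g}| .
\]

\begin{lemma}\label{lem:det}
If $u\in\cW$, then \eqref{basic} holds with $\psi$ replaced by $2\nu\beta^2+\beta'^2/(2\nu)+2\eta\chi$.
\end{lemma}

\begin{proof}
Choosing $w=u$ in \eqref{loss}, we get
\begin{equation}\label{low}
\Lambda(\theta)\ge\ip{\bar z_I}{a-\theta}-\nu\beta^2 .
\end{equation}
To bound $\Lambda(\theta^*)$ from above, fix $w\in\cW$ and write
\[
\ip{\bar z_w-\bar z_I}{a-\theta^*}=\ip{\bar z_w-\bar z_I}{a-\bar z'_{I'}}
+\ip{\bar z_w-\bar z_I}{\bar z'_{I'}-g}+\ip{\bar z_w-\bar z_I}{g-\theta^*}.
\]
Both $a$ and $\bar z'_{I'}$ are convex combinations of points of the reference batch. Their difference is therefore in the range of
$\Pi$, and the first term is at most
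\[
\|\Pi\bar z_w-\Pi\bar z_I\|_2\,\beta'\le\big(\|\Pi\bar z_w-b\|_2+\beta\big)\beta'
\le\nu\|\Pi\bar z_w-b\|_2^2+\nu\beta^2+\frac{\beta'^2}{2\nu}.
\]
The second term equals $\sum_j(w_j-u_j)\ip{z_j-g}{\bar z'_{I'}-g}$. Both $w$ and $u$ vanish at isolated indices, and
$\|w-u\|_1\le2\eta$ by \eqref{weights}, so this term is at most $2\eta\chi$. Taking the maximum over $w$, we obtain
\[
\Lambda(\theta^*)\le\ip{\bar z_I}{a-\theta^*}+\nu\beta^2+\frac{\beta'^2}{2\nu}+2\eta\chi+\max_{w\in\cW}\ip{\bar z_w-\bar z_I}{g-\theta^*}.
\]
Subtracting this inequality from \eqref{low} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Put $\gamma_0=\osc(\Gamma)+\sigma^2\eta\log^2(1/\eta)$, and note that $\gamma_0\le C\sigma^2$. We use four events,
each of probability at least $1-m^{-4}$. Since $0<\eta\le1/9$ forces $m\ge10$, their intersection has probability at least $1-m^{-3}$.

First, by Lemma~\ref{lem:conc}, $\|z_j-g\|_2\le R$ for all $j\in I$. No index of $I$ is then isolated, so that $u\in\cC$ implies
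$u\in\cW$. Moreover, if $j$ is not isolated, then $z_j$ is within $2R$ of a point indexed by $I$, whence $\|z_j-g\|_2\le3R$.

Second, we condition on the working batch and apply Bernstein's inequality to $\bar z'_{I'}-g$ in the $m$ directions $z_j-g$. This gives
$|\ip{z_j-g}{\bar z'_{I'}-g}|\le C\sigma\|z_j-g\|_2\sqrt{\log m/m}$ for all $j\in[m]$. Consequently,
\[
\chi\le C\sigma^2\sqrt{N/m}\,\log^{3/2}m .
\]

Third, Lemmas~\ref{lem:RM} and~\ref{lem:conc}, applied to the reference batch, yield
\[
\beta'^2\le C\eta\big\{\gamma_0+\sigma^2(\sqrt{N/m}+N/m)\log^3m\big\}.
\]

Fourth, we condition on the reference batch. The range $F$ of $\Pi$ is then a fixed space of dimension at most $\min(m,N)$.
The vectors $\Pi z_j$, $j\in I$, are independent and identically distributed in $F$, and they satisfy the exponential moment
condition of (A). Their covariance is the compression of $\Gamma$ to $F$, whose eigenvalues lie between the extreme eigenvalues of $\Gamma$. The same
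two lemmas yield
\[
\beta^2\le C\eta\big\{\gamma_0+\sigma^2\min(1,\sqrt{N/m})\log^3m\big\}.
\]

If $N\le m$, then $\nu=1$, and both $\beta^2$ and $\beta'^2$ are at most $C\eta\{\gamma_0+\sigma^2\sqrt{N/m}\log^3m\}$.
If $N>m$, then $\nu=\sqrt{N/m}$, $\beta^2\le C\eta\sigma^2\log^3m$ and $\beta'^2\le C\eta\sigma^2\nu^2\log^3m$. In both cases,
$2\nu\beta^2+\beta'^2/(2\nu)+2\eta\chi$ is bounded by \eqref{psi}, and Lemma~\ref{lem:det} completes the proof.
\end{proof}

\subsection{Risk bound for the precision matrix}

We first check that step \eqref{round} converts a Frobenius bound into a bound in the stronger norm $\|\cdot\|_{(d)}$.

\begin{lemma}\label{lem:round}
It holds that $\|\bA_+-\Om^*\|_{(d)}^2\le48\|\bB-\Om^*\|_F^2$.
\end{lemma}

\begin{proof}
The row $\bB^\circ_{i,\bullet}$ is a best approximation of $\bB_{i,\bullet}$ with $d$ nonzero entries. Hence the vector
$v=\bB^\circ_{i,\bullet}-\Om^*_{i,\bullet}$ satisfies $\|v\|_2\le2\|\bB_{i,\bullet}-\Om^*_{i,\bullet}\|_2$. It has at most
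$2d$ nonzero entries, so $\|v\|_1^2\le2d\|v\|_2^2$. Summing over $i$ gives $\|\bB^\circ-\Om^*\|_{(d)}^2\le12\|\bB-\Om^*\|_F^2$. Finally,
$\Om^*\in\cS$ implies that $\|\bA_+-\Om^*\|_{(d)}\le2\|\bB^\circ-\Om^*\|_{(d)}$.
\end{proof}

Under the conditions of Theorem~\ref{thm:1}, with $n_0$ large and $c_0\le1/45$, every batch size $m=m_r$ satisfies
\begin{equation}\label{sizes}
m\ge\frac n{9r^2}\ge \frac n{9r_0^2},\qquad m\ge\log(np),\qquad 3\epsilon\le\eta\le5\epsilon\le\frac19 .
\end{equation}
For the second relation, observe that \eqref{side} and $\epsilon\ge n^{-3/4}$ imply $\log(np)\le n^{5/12}$. The third follows from $\epsilon m\ge1$.

\begin{prop}\label{prop:step}
Under the conditions of Theorem~\ref{thm:1}, consider a round started from a deterministic matrix $\bA\in\cS$. Assume that the vectors
$x_j,x'_j$ are independent, and that those indexed by two deterministic sets $I$ and $I'$ of cardinality $k$ are $\mathcal N_p(0,\Sig^*)$.
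Then, with probability at least $1-m^{-3}-n^{-2}$,
\[
\|\bA_+-\Om^*\|_{(d)}^2\le\frac12\|\bA-\Om^*\|_{(d)}^2
+C\Big\{\frac{s\log(np)}m+\frac{\epsilon p\log^3n}{\sqrt m}+\epsilon^2\log^2(1/\epsilon)\Big\}.
\]
\end{prop}

\begin{proof}
The constant $C_1$ is fixed first. The constants $C$ may depend on it, and $c_0$ is chosen last. Put $\Del=\bA-\Om^*$.

\emph{Verification of {\rm(A)}.} An inlier $z_j$ has the form $yy^\top$ with $y\sim\mathcal N_p(0,g)$, where
$g=\bA^{1/2}\Sig^*\bA^{1/2}$ has its eigenvalues in $[\kappa^{-2},\kappa^2]$. For a symmetric $\bV$ with $\|\bV\|_F=1$, the variable
$\ip{z_j-g}\bV$ is a centered Gaussian quadratic form. Its variance $2\|g^{1/2}\bV g^{1/2}\|_F^2$ lies between
$2\lambda_{\min}(g)^2$ and $2\lambda_{\max}(g)^2$, and the exponential moment condition holds whenever $\sigma$ exceeds a universal
multiple of $\kappa^2$. Here $N=p(p+1)/2\in[p^2/2,p^2]$. For $C_1$ large, (A) is thus satisfied with the number $\sigma\le C$ defined by
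$C_0\sigma\sqrt N=C_1p$, and $R$ has the value required by Theorem~\ref{thm:3}. Since $g-\Id_p$ is similar to $\Sig^*\Del$,
\[
\osc(\Gamma)\le2\lambda_{\max}(g)^2-2\lambda_{\min}(g)^2\le8\kappa^2\|g-\Id_p\|_{\rm op}\le8\kappa^3\|\Del\|_F .
\]
In view of \eqref{sizes}, this gives
\begin{equation}\label{psi2}
\psi\le C\Big\{\epsilon\|\Del\|_F+\epsilon^2\log^2(1/\epsilon)+\frac{\epsilon p\log^3n}{\sqrt m}\Big\}.
\end{equation}
From now on, we work on the intersection of the events of Theorem~\ref{thm:3} and Lemma~\ref{lem:gauss}. On this intersection,
\eqref{basic} holds, and $\bS_I=k^{-1}\sum_{j\in I}x_jx_j^\top$ satisfies $\|\bS_I-\Sig^*\|_\infty\le\lambda$.

\emph{The nonlinear remainder.} Let $\theta=2\Id_p-\bA^{-1/2}\bB\bA^{-1/2}$ and $\theta^*=2\Id_p-\bA^{-1/2}\Om^*\bA^{-1/2}$. The identity
$\Del\Sig^*\Del=\bA\Sig^*\bA-2\bA+\Om^*$ shows that
\[
\ip{z_j}{g-\theta^*}=x_j^\top\Del\Sig^*\Del x_j\in\big[0,\kappa\|\Del x_j\|_2^2\big].
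\]
If $w\in\cC$ and $v\in\R^p$, then $\sum_jw_j\ip{x_j}v^4\le3\kappa^2\|v\|_2^4+\tau\|v\|_1^4$, because
$\ip{\Sym(\bT)}{v^{\otimes4}}=(v\otimes v)^\top\bT(v\otimes v)$. Using \eqref{weights} and the Cauchy--Schwarz inequality, we get, for every $w\in\cW$,
\begin{align*}
\ip{\bar z_w-\bar z_I}{g-\theta^*}
&\le\kappa\sum_{i=1}^p\sum_{j\notin I}w_j\ip{x_j}{\Del_{i,\bullet}}^2
\le\kappa\sum_{i=1}^p\Big(\eta\sum_{j=1}^mw_j\ip{x_j}{\Del_{i,\bullet}}^4\Big)^{1/2}\\
&\le h\|\Del\|_{(d)}^2,\qquad\text{where }h=\kappa\sqrt\eta\,\big(\sqrt3\,\kappa+d\sqrt\tau\big).
\end{align*}
By \eqref{tuning}, \eqref{sizes} and \eqref{side}, we have $h^2\le C\{\epsilon+\epsilon d^2\log^3(np)/\sqrt n\}\le Cc_0$.

\emph{The penalized likelihood.} Since $\ip{\bar z_I}{\theta^*-\theta}=\ip{\bS_I}{\bB-\Om^*}$, inequality \eqref{basic} and the
optimality of $\bB$ in \eqref{program} imply
\[
\ip{\bS_I}{\bB-\Om^*}-\log\det\bB+\log\det\Om^*+\lambda\big(\|\bB\|_1-\|\Om^*\|_1\big)\le\psi+h\|\Del\|_{(d)}^2 .
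\]
We can now argue as in the outlier-free case \citep{Rothman}. Put $\bM=\bB-\Om^*$. The Hessian of $-\log\det$ is at least $\kappa^{-2}$ on $\cS$, so
\[
-\log\det\bB+\log\det\Om^*\ge-\ip{\Sig^*}\bM+\|\bM\|_F^2/(2\kappa^2).
\]
Let $\bM_{\mathcal J}$ be the restriction of $\bM$ to the support of $\Om^*$. We have $\|\bB\|_1-\|\Om^*\|_1\ge\|\bM\|_1-2\|\bM_{\mathcal J}\|_1$ and
$\|\bM_{\mathcal J}\|_1\le\sqrt s\|\bM\|_F$, whereas $\ip{\bS_I-\Sig^*}\bM\ge-\lambda\|\bM\|_1$. Therefore
\[
\|\bM\|_F^2/(2\kappa^2)\le2\lambda\sqrt s\,\|\bM\|_F+\psi+h\|\Del\|_{(d)}^2 .
\]
Solving this quadratic inequality and using Lemma~\ref{lem:round} and \eqref{psi2}, we arrive at
\[
\|\bA_+-\Om^*\|_{(d)}^2\le C\Big\{s\lambda^2+\frac{\epsilon p\log^3n}{\sqrt m}+\epsilon^2\log^2(1/\epsilon)\Big\}
+C\epsilon\|\Del\|_{(d)}+Ch\|\Del\|_{(d)}^2 .
\]
Finally, $C\epsilon\|\Del\|_{(d)}\le\frac14\|\Del\|_{(d)}^2+C^2\epsilon^2$, and $Ch\le1/4$ when $c_0$ is small enough.
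\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
A batch of size $m$ is made from $2m$ rows. The number of outliers among them is hypergeometric, with mean at most $2\epsilon m$.
By the Chernoff bound, it exceeds $4\epsilon m$ with probability at most $e^{-2\epsilon m/3}$. Outside these events, each batch contains at
least $k$ differences of two inliers. Condition on such a permutation and on $(X_i)_{i\in O}$. By (C1) and (C2), all the
differences are then independent, and those formed from two inliers are $\mathcal N_p(0,\Sig^*)$.

The input of a round depends only on the rows used earlier, so Proposition~\ref{prop:step} applies to each round, conditionally on these rows.
By \eqref{sizes} and $\epsilon\ge n^{-3/4}$, the probabilities of all exceptional events sum to at most $1/n$ for $n\ge n_0$. The rows of $\Id_p-\Om^*$ have at most $d$
nonzero entries, whence $\|\Id_p-\Om^*\|_{(d)}^2\le2\|\Id_p-\Om^*\|_F^2\le2\kappa^2p$. Unrolling the recursion, we find
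\[
\|\widehat\Om-\Om^*\|_{(d)}^2\le\frac{2\kappa^2p}{2^{r_0}}
+C\sum_{r=1}^{r_0}\frac{r^2}{2^{r}}\Big\{\frac{s\log(np)}n+\frac{\epsilon p\log^3n}{\sqrt n}+\epsilon^2\log^2(1/\epsilon)\Big\}.
\]
Since $2^{r_0}\ge n$ and $p\le s$, inequality \eqref{main} follows.
\end{proof}

\subsection{Lower bound for low-degree tests}

This subsection contains the proof of Theorem~\ref{thm:2}. Let $q=\lfloor p/2\rfloor$. For a permutation $\pi$ of $[q]$, let $\bM_\pi$ be the
$p\times p$ adjacency matrix of the matching that joins $i$ to $q+\pi(i)$, $i\in[q]$. Define positive numbers $\vartheta$ and $\alpha$ by
\[
\vartheta^2=\frac\zeta{\epsilon D\sqrt n},\qquad\alpha=\frac{\epsilon\vartheta}{1-\epsilon},
\]
so that $D\vartheta^2\le1/8$ and $\epsilon\vartheta\le\alpha\le\vartheta\le1/2$. We take
\[
P_\pi=(1-\epsilon)\,\mathcal N_p(0,\Id_p+\alpha\bM_\pi)+\epsilon\,\mathcal N_p(0,\Id_p-\vartheta\bM_\pi).
\]
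The graph of $\Om_\pi=(\Id_p+\alpha\bM_\pi)^{-1}$ is the matching. This matrix has the eigenvalues $(1\pm\alpha)^{-1}\in[1/2,2]$, each with
multiplicity $q$, and the eigenvalue $1$ if $p$ is odd. Hence
\[
\|\Om_\pi-\Id_p\|_F^2=q\alpha^2\big\{(1+\alpha)^{-2}+(1-\alpha)^{-2}\big\}\ge2q\alpha^2\ge\frac{p\,\epsilon^2\vartheta^2}2,
\]
which is claim i).

For a symmetric matrix $\bM$ with $\|\bM\|_{\rm op}<1$, let $L_\bM$ be the density of $\mathcal N_p(0,\Id_p+\bM)$ with respect to
$\mathcal N_p(0,\Id_p)$, and let $L_\bM^{(l)}$ be the component of degree $l$ of its Hermite expansion. A Gaussian integration gives
$\E_0[L_\bM L_{\bM'}]=\det(\Id_p-\bM\bM')^{-1/2}$. The Ornstein--Uhlenbeck operator with correlation $\sqrt y$ maps $L_\bM$ to $L_{y\bM}$, and it multiplies
$L_\bM^{(l)}$ by $y^{l/2}$. The components of odd degree vanish, so that
\begin{equation}\label{gen}
\sum_{j\ge0}y^j\,\E_0\big[L_\bM^{(2j)}L_{\bM'}^{(2j)}\big]=\det(\Id_p-y\bM\bM')^{-1/2},\qquad 0\le y\le1 .
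\end{equation}
Let $\pi$ and $\pi'$ be independent uniform permutations, and let $\ell_1,\dots,\ell_K$ be the lengths of the cycles of the uniform permutation $\pi^{-1}\pi'$. The matrix
$\bM_\pi\bM_{\pi'}$ consists of two diagonal blocks, which are permutation matrices with these cycle lengths, and of a zero block if $p$ is odd. Thus
\[
\det(\Id_p-y\bM_\pi\bM_{\pi'})^{-1/2}=\prod_{i=1}^K(1-y^{\ell_i})^{-1}=:\sum_{j\ge0}h_jy^j .
\]
The coefficient $h_j$ is nonnegative and does not exceed the corresponding coefficient of $(1-y)^{-K}$. In particular, $h_j\le K^j$.

The density of $P_\pi$ is $G_\pi=(1-\epsilon)L_{\alpha\bM_\pi}+\epsilon L_{-\vartheta\bM_\pi}$. By \eqref{gen} and bilinearity,
\[
\E_0\big[G_\pi^{(2j)}G_{\pi'}^{(2j)}\big]=\mu_j^2h_j,\qquad\mu_j=(1-\epsilon)\alpha^j+\epsilon(-\vartheta)^j .
\]
Here $\mu_0=1$, $\mu_1=0$, and $|\mu_j|\le2\epsilon\vartheta^j$ for $j\ge2$. The number of cycles satisfies $\E\,2^K=q+1\le e^D$. Since
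$K^D\le\{D/(e\log2)\}^D2^K$, we obtain $\E K^D\le(2D)^D$ and, by Jensen's inequality, $\E K^j\le(2D)^j$ for all $j\le D$.

Let $\mathcal L^{\le D}$ be the projection, in $L^2(\Prob_0)$, of $d\Prob_1/d\Prob_0=\E_\pi\prod_{i=1}^nG_\pi(X_i)$ onto the polynomials of degree at most $D$.
By orthogonality,
\begin{align*}
\E_0\big[(\mathcal L^{\le D})^2\big]
&=\E_{\pi,\pi'}\sum_{j_1+\dots+j_n\le D/2}\ \prod_{i=1}^n\mu_{j_i}^2h_{j_i}
\le\Big(\sum_{j\ge0}\mu_j^2(2D)^j\Big)^n\\
&\le\Big(1+4\epsilon^2\sum_{j\ge2}(2D\vartheta^2)^j\Big)^n\le\exp(32n\epsilon^2D^2\vartheta^4)=e^{32\zeta^2}\le1+64\zeta^2 .
\end{align*}
For $f$ of degree at most $D$, we have $\E_1f-\E_0f=\E_0[(\mathcal L^{\le D}-1)(f-\E_0f)]$. Claim ii) follows from the Cauchy--Schwarz inequality.\qed

\subsection{Risk bound for exhaustive search}

We prove Proposition~\ref{prop:1}. Form $m=\lfloor n/2\rfloor$ normalized differences $x_j$ of disjoint pairs of rows, and let $k=m-\lfloor\epsilon n\rfloor$
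(no condition on $\eta$ is needed here). There is a deterministic set $I$ of $k$ indices for which the vectors $x_j$ are independent $\mathcal N_p(0,\Sig^*)$. Let $\bS_J$
be the average of $x_jx_j^\top$ over $j\in J$, and let $\mathcal V$ be the set of symmetric matrices with at most $2s$ nonzero entries and Frobenius norm at most one.
Define $(\bar J,\bar\Om)$ as a minimizer of
\[
\Phi(J,\Om)=\max\big\{|\ip{\bS_{J'}-\Om^{-1}}\bV|:\ J'\subset J,\ |J'|\ge2k-m,\ \bV\in\mathcal V\big\}
\]
over the sets $J$ of cardinality $k$ and the matrices $\Om$ satisfying (C3). The set $J'=\bar J\cap I$ is admissible for both $\bar J$ and $I$. Moreover,
$\ip{\Sig^*-\bar\Om^{-1}}{\bar\Om-\Om^*}\ge\kappa^{-2}\|\bar\Om-\Om^*\|_F^2$. It follows that $\|\bar\Om-\Om^*\|_F\le2\kappa^2\Phi(I,\Om^*)$.

Put $\xi_j(\bV)=\ip{x_jx_j^\top-\Sig^*}\bV$. If $J'\subset I$ is admissible, then $|J'|\ge n/4$ and $|I\setminus J'|\le\epsilon n$. Hence, for every $L>0$,
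\[
\frac n4\,\Phi(I,\Om^*)\le\sup_{\bV\in\mathcal V}\Big|\sum_{j\in I}\xi_j(\bV)\Big|+\epsilon nL+\sup_{\bV\in\mathcal V}\sum_{j\in I}\big(|\xi_j(\bV)|-L\big)_+ .
\]
The variables $\xi_j(\bV)$ are sub-exponential, so that $\E(|\xi_j(\bV)|-L)_+\le C\epsilon$ for $L=C\log(1/\epsilon)$. We have $\|\bV\|_1\le\sqrt{2s}$ on $\mathcal V$.
By symmetrization and contraction, the expectations of both suprema are at most
\[
C\epsilon n+C\sqrt s\;\E\Big\|\sum_{j\in I}\varsigma_j(x_jx_j^\top-\Sig^*)\Big\|_\infty,
\]
where the $\varsigma_j$ are independent random signs. If $n\ge\log(2p)$, the last expectation is at most $C\sqrt{n\log(2p)}$ by Bernstein's inequality, and the claim follows.
If $n<\log(2p)$, it follows from $\|\bar\Om-\Om^*\|_F\le\kappa\sqrt p\le\kappa\sqrt s$.\qed

\subsection{Probabilistic bounds}\label{sec:prob}

We use Bernstein's inequality, symmetrization, the contraction principle and the bounded differences inequality in their standard forms
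\citep{BLM}. We also need the following dimension-free result of \citet[Lemma 1]{Oliveira}. If $Y_1,\dots,Y_k$ are independent and identically distributed
vectors with $\|Y_1\|_2\le M$ almost surely and $\|\E\,Y_1\otimes Y_1\|_{\rm op}\le1$, then, for all $y\ge0$,
\begin{equation}\label{oliveira}
\Prob\Big(\Big\|\frac1k\sum_{j=1}^kY_j\otimes Y_j-\E\,Y_1\otimes Y_1\Big\|_{\rm op}\ge y\Big)\le(2k)^2\exp\Big(-\frac{ky^2}{16M^2+8M^2y}\Big).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $z_j$, $j\in I$, be $k$ independent copies of a vector $z$ as in {\rm(A)}, taking values in a Euclidean space of dimension at most $N_0$, where $N_0\ge1$.
With probability at least $1-m^{-4}$, we have $\max_{j\in I}\|z_j-g\|_2\le C_0\sigma\sqrt{N_0}\log m$, and the quantity $\gamma$ defined by \eqref{gamma} satisfies
\[
\gamma\le\osc(\Gamma)+C\sigma^2\big\{\eta\log^2(1/\eta)+(\sqrt{N_0/m}+N_0/m)\log^3m\big\}.
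\]
\end{lemma}

\begin{proof}
We may assume that $\sigma=1$ and $g=0$. Put $\ell=\log m$ and $\delta=(\sqrt{N_0/m}+N_0/m)\ell^3$. We discard four events, each of probability at most $m^{-5}$.

For $r\ge2$, each coordinate of $z$ has $L^r$-norm at most $Cr$. By Minkowski's inequality, $\|z\|_2$ has $L^r$-norm at most $Cr\sqrt{N_0}$. Markov's inequality with
$r=6\ell$ gives $\Prob(\|z\|_2>M)\le m^{-6}$ for $M=C_0\sqrt{N_0}\,\ell$, and the first claim follows from the union bound. By Bernstein's inequality, each
coordinate of $\bar z_I$ has $L^r$-norm at most $C(\sqrt{r/k}+r/k)$. The same argument shows that $\|\bar z_I\|_2^2\le CN_0\ell/m\le C\delta$ outside a second event.

Let $Y_j$ be equal to $z_j$ if $\|z_j\|_2\le M$, and to zero otherwise. We have $\|\E\,Y_j\otimes Y_j\|_{\rm op}\le\|\Gamma\|_{\rm op}\le2$ and, by the Cauchy--Schwarz inequality,
$\|\E\,Y_j\otimes Y_j-\Gamma\|_{\rm op}\le Cm^{-3}$. Apply \eqref{oliveira} to $Y_j/\sqrt2$ with $y=C(M\sqrt{\ell/k}+M^2\ell/k)$. Outside a third event, we obtain
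\begin{equation}\label{cov}
\Big\|\frac1k\sum_{j\in I}z_j\otimes z_j-\Gamma\Big\|_{\rm op}\le C\delta .
\end{equation}
Together with the bound on $\bar z_I$, this gives $\osc(\widehat\Gamma)\le\osc(\Gamma)+C\delta$.

It remains to bound $t$. Let $L=2\log(1/\eta)\le2\ell$ and $\varphi(y)=\min(y^2,L^2)$. The function $\varphi$ is $2L$-Lipschitz, vanishes at zero and takes its values in $[0,L^2]$.
By symmetrization, contraction and the bounded differences inequality, outside a fourth event,
\[
\sup_{\|v\|_2=1}\Big|\frac1k\sum_{j\in I}\varphi(\ip{z_j}v)-\E\varphi(\ip zv)\Big|\le CL\sqrt{N_0/k}+CL^2\sqrt{\ell/k}\le C\delta .
\]
Furthermore, $\E[\ip zv^2-\varphi(\ip zv)]\le C\,\Prob(|\ip zv|>L)^{1/2}\le C\eta$. Using \eqref{cov}, we deduce that, for every unit vector $v$ and every $J\subset I$ with $|J|\le m-k$,
\[
\frac1k\sum_{j\in J}\ip{z_j}v^2\le\eta L^2+\frac1k\sum_{j\in I}\big\{\ip{z_j}v^2-\varphi(\ip{z_j}v)\big\}\le\eta L^2+C\eta+C\delta .
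\]
Since $\ip{z_j-\bar z_I}v^2\le2\ip{z_j}v^2+2\|\bar z_I\|_2^2$, we conclude that $t\le C\{\eta\log^2(1/\eta)+\delta\}$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $x_j$, $j\in I$, be $k$ independent $\mathcal N_p(0,\Sig^*)$ vectors, and let $n\ge2$ and $m\ge\log(np)$. If $C_1$ is large enough, depending only on $\kappa$,
then with probability at least $1-n^{-2}$ we have $\|\bS_I-\Sig^*\|_\infty\le\lambda$, and the uniform weights $u$ on $I$ belong to the set \eqref{C}.
\end{lemma}

\begin{proof}
The first claim follows from Bernstein's inequality and a union bound over $p^2$ entries. By Wick's formula,
$\E\,x_j^{\otimes4}=\Sym(\bT)$, where $\bT=3\,\Sig^*\otimes\Sig^*$ is a Kronecker product. This matrix satisfies $0\preceq\bT\preceq3\kappa^2\Id_{p^2}$.
Each entry of $k^{-1}\sum_{j\in I}x_j^{\otimes4}-\Sym(\bT)$ is a polynomial of degree four in Gaussian variables, with $L^2$-norm at most $C/\sqrt m$.
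By Gaussian hypercontractivity \citep[Chapter 5]{Janson}, its $L^r$-norm is at most $(r-1)^2$ times its $L^2$-norm, for every $r\ge2$.
Markov's inequality with $r=7\log(np)$ and a union bound over $p^4$ entries give the second claim.
\end{proof}

\end{document}
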